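# Uniqueness of optimal doubling measures in normed spaces, lattices and nonnegative Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in an arbitrary $d$-dimensional normed space, Lebesgue measure is the only measure with the least possible doubling constant if and only if $d\le2$. The main step is a new inequality: for $d\ge3$, the logarithmic potential of an isotropic symmetric convex body is strictly monotone, at every point, under dilations of the body. We also prove the conjecture that $\mathbb Z^d$ has infinitely many independent minimizers for $d\ge3$, and show that uniqueness fails on the hexagonal lattice. This settles three problems left open by Benito F. de la Cigoña, Cabrera Linares, Conde-Alonso and Tradacete. Finally, on a complete manifold with nonnegative Ricci curvature, the volume is the only minimizer if and only if the manifold is Ricci-flat and parabolic.

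## 1. Introduction

Let $\mu$ be a Borel measure on a metric space $X$, positive and finite on open balls. Put
$$C_\mu=\sup_{x,r}\frac{\mu(B(x,2r))}{\mu(B(x,r))},\qquad C_X=\inf_\mu C_\mu .$$
We call $\mu$ a *minimizer* if $C_\mu=C_X<\infty$. Uniqueness is always meant up to a constant factor.

### Previous results

Soria and Tradacete [ST] introduced $C_X$ and showed that it equals $2^d$ for $\ell_p^d$. Durand-Cartagena, Soria and Tradacete [DST] proved uniqueness of the minimizer on $\mathbb Z$. The strongest results known to us are those of [BCCT]:

* Lebesgue measure is the unique minimizer on $\mathbb R$ and on the planes $\ell_p^2$.
* For the *Euclidean* norm and $d\ge3$, positive superharmonic densities give other minimizers.
* Counting measure is a minimizer on every doubling graph in which the size of a ball depends only on its radius. It is the unique minimizer on $\mathbb Z^2$.

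That paper leaves three problems open. It asks whether uniqueness holds on $\ell^d_p$ for $d\geq3$ and $p\ne2$, where no case was known. It conjectures that $\mathbb Z^d$ has many independent minimizers for $d\ge3$. It also leaves uniqueness undecided for the hexagonal lattice.

The obstacle in the first problem is that the mean value property characterizes Euclidean balls. For example, the truncated Newtonian kernel is not a minimizer on $\ell_\infty^3$ [BCCT, Section 3].

### New results

We solve the first problem for all norms. Call an origin-symmetric convex body $K\subset\mathbb R^d$ *isotropic* if a uniform random point $Y\in K$ has identity covariance matrix. Every finite-dimensional normed space has linear coordinates in which its unit ball is isotropic. We write $|\cdot|$ for the Euclidean norm in these coordinates.

**Theorem A.** *Let $X$ be a real normed space of dimension $d$. Then $C_X=2^d$, and Lebesgue measure is the unique minimizer if and only if $d\le2$.*

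*More precisely, for $d\ge3$ there is $\alpha_d>0$, depending only on $d$, such that for $0<\alpha\le\alpha_d$ the measure $d\mu=|y|^{-\alpha}dy$ satisfies*
$$\mu(B_X(x,tr))\le t^d\mu(B_X(x,r))\qquad(x\in X,\ r>0,\ t\ge1).\tag{1}$$
*So does its convolution with any finite positive measure. In particular, the cone of minimizers is infinite-dimensional.*

The transience of $\mathbb R^d$ is not enough to explain this. In every dimension there is a translation-invariant metric with convex balls for which uniqueness holds (Proposition 4). Theorem A rests on the following inequality.

**Theorem B.** *Let $d\ge3$, and let $Y$ be uniform on an isotropic symmetric convex body $K\subset\mathbb R^d$. Then*
$$G(x):=\mathbb E\,\frac{Y\cdot(Y-x)}{|Y-x|^2}>0\qquad\text{for every }x\in\mathbb R^d.$$

Thus $t\mapsto\mathbb E\log|x-tY|$ is strictly increasing. The restriction $d\geq 3$ is necessary, since for a planar disc $G$ vanishes outside the disc.

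The next theorem settles the two discrete problems.

**Theorem C.** *With the graph metric, $\mathbb Z^d$ has an infinite-dimensional cone of minimizers for every $d\ge3$. The hexagonal lattice also has nonconstant minimizers, although it is recurrent.*

A manifold is *parabolic* if all its positive superharmonic functions are constant. This includes compact manifolds.

**Theorem D.** *Let $M$ be a complete connected Riemannian $n$-manifold without boundary, with $\mathrm{Ric}\ge0$. Then $C_M=2^n$ and the volume is a minimizer. It is the unique minimizer if and only if $M$ is Ricci-flat and parabolic. If $M$ is Ricci-flat, the minimizers are exactly the measures $u\,d\mathrm{vol}$ with $u$ positive and superharmonic.*

The link between minimizers and superharmonic functions comes from [BCCT], and our proof for $d\le2$ adapts theirs. Small negative powers of a suitable Euclidean norm are familiar Lyapunov functions for random walks; see [PPS]. There one needs an inequality only for steps that are small compared with the distance to the pole. Here we need it for balls of every size and position.

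## 2. Proof of Theorem B

Choose orthonormal coordinates with $x=Re_1$, $R\ge0$. Put $k=d-1$ and write $Y=(S,W)\in\mathbb R\times\mathbb R^k$.

We will show that $G(x)\ge P-Q$, where $P$ depends only on the law of $W$ and $Q$ increases under Schwarz symmetrization about the first axis. Moment estimates bound $P$ from below, and concavity of the sections bounds $Q$ from above.

### 2.1. Moments and sections

Berwald's inequality [B] states that, if $F\ge0$ is concave on a convex body $D\subset\mathbb R^d$, then
$$p\longmapsto\left(\binom{d+p}{d}\frac1{\operatorname{vol}D}\int_DF^p\right)^{1/p}$$
is nonincreasing for $p>0$. Apply it to the first coordinate on $K\cap\{y_1\ge0\}$. With $\beta=\binom{d+2}2$ and $T=\max_Ky_1$, we get
$$\mathbb E|S|\ge\frac{\sqrt\beta}{d+1},\qquad \mathbb ES^{2j}\le\frac{\beta^j}{\binom{d+2j}{d}}\quad(j\geq1),\qquad T^2\le\beta.\tag{2}$$
In particular,
$$\mathbb ES^4\le\kappa:=\frac{6(d+1)(d+2)}{(d+3)(d+4)}<6.$$

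These bounds hold in every direction. The average of $(W\cdot\theta)^4$ over unit vectors $\theta\in\mathbb R^k$ is $3|W|^4/(k(k+2))$. Hence
$$\mathbb E|W|^2=k,\qquad \mathbb E|W|^4\le km,\qquad m:=\frac{2(d+1)^2(d+2)}{(d+3)(d+4)}<2k.\tag{3}$$
The last inequality is equivalent to $d^2>7$.

Let $\rho(t)$ be the radius of the $k$-dimensional ball with the same volume as $K\cap\{y_1=t\}$. By Brunn's theorem, $\rho$ is even and concave on $[-T,T]$. The density of $S$ is proportional to $\rho^k$, so it is nonincreasing on $[0,T]$. Therefore $1=\mathbb ES^2\le T^2/3$. This holds in every direction, and so
$$K\supset\{|y|\le\sqrt3\}.\tag{4}$$
Also, rearranging each section into a centered ball gives, for nonincreasing $h\ge0$,
$$\mathbb E[h(|W|)\mid S]\le\frac{k}{\rho(S)^k}\int_0^{\rho(S)}h(w)w^{k-1}dw.\tag{5}$$

**Lemma 1.** *For $0\le\tau<\sqrt3$,*
$$\sqrt{3-\tau^2}\;\mathbb E\frac{S^2}{\rho(S)}\le1+\frac3k-\frac{2\tau}k\,\mathbb E|S|.$$

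*Proof.* By (4) and concavity, for almost every $t\in(0,T)$,
$$\sqrt{3-\tau^2}\le\rho(\tau)\le\rho(t)+(\tau-t)\rho'(t).$$
Multiply by $t^2\rho(t)^{k-1}$ and integrate over $(0,T)$. Since $\tau\le T$, integration by parts gives
$$\int_0^T(\tau-t)t^2\rho^{k-1}\rho'\,dt\le\frac1k\int_0^T(3t^2-2\tau t)\rho^k\,dt.$$
Now divide by $\int_0^T\rho^k$ and use $\mathbb ES^2=1$. ∎

### 2.2. The case $R\le\sqrt3$

The integrand $y\cdot(y-x)/|y-x|^2$ is nonnegative for $|y|\ge\sqrt3$. For $t>0$ with $t\ne R$, the divergence theorem gives
$$\int_{|y|=t}\frac{y\cdot(y-x)}{|y-x|^2}\,d\sigma(y)=t\int_{|y|<t}\frac{d-2}{|y-x|^2}\,dy>0.$$
By (4), $G(x)>0$. From now on assume $R\ge\sqrt3$.

### 2.3. The splitting

Put $s=S/R$, $a=s^2$ and $b=|W|^2/R^2$. The random variable defining $G(x)$ equals
$$1-\frac{1-s}{(1-s)^2+b}.$$
Averaging its values at $Y$ and $-Y$ gives
$$1-\frac{1-a+b}{D}=\frac b{1+b}-\frac{a(1-a-3b)}{(1+b)D},$$
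where
$$D=(1-a+b)^2+4ab=(1-a)^2+2b(1+a)+b^2 .$$
We have $(1+b)D\ge(1-a)^2+(3+a^2)b$. Consequently $G(x)\ge P-Q$, where
$$P=\mathbb E\frac b{1+b},\qquad Q=\mathbb EN,\qquad N=a\,\frac{(1-a-3b)_+}{(1-a)^2+3b}.$$
It remains to prove $P>Q$.

By Cauchy–Schwarz and (3),
$$P\ge\frac{(\mathbb Eb)^2}{\mathbb Eb+\mathbb Eb^2}\ge\frac k{R^2+m}.\tag{6}$$
The variable $N$ vanishes if $a\ge1$. If $a<1$, then
$$N\le\frac a{1-a}=\frac{S^2}{R^2-S^2},\qquad N\le\frac a{2\sqrt{3b}}=\frac{S^2}{2\sqrt3\,R|W|}.\tag{7}$$

### 2.4. Dimensions $d\ge4$

Here $k\ge3$. Suppose first that $\sqrt3\le R\le3k/2$. By (7), (5) and Lemma 1 with $\tau=0$,
$$Q\le\frac1{2\sqrt3R}\cdot\frac k{k-1}\,\mathbb E\frac{S^2}{\rho(S)}\le\frac{k+3}{6(k-1)R}\le\frac1{2R}.$$
The convex quadratic $R^2-2kR+2k$ is negative at both endpoints of this range. Hence $P\ge k/(R^2+2k)>1/(2R)\geq Q$.

Now suppose $R\ge3k/2$. Then $R^2-\beta\ge(7k^2-10k-12)/4\ge21/4$. By (2), (6) and (7),
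$$R^2Q\le1+\frac{\mathbb ES^4}{R^2-\beta}\le\frac{75}{35},\qquad R^2P\ge\frac k{1+8/(9k)}\ge\frac{81}{35}.$$
This proves Theorem B for $d\ge4$.

### 2.5. Dimension three

Now $k=2$, $\beta=10$ and $m=80/21$.

**The range $R^2\ge12$.** We have
$$\sum_{j\ge1}\binom{2j+3}3^{-1}=3\int_0^1\frac{z^2(1-z)^2}{1-z^2}\,dz=6\log2-4<0.16,$$
and the first term of the sum is $0.1$. So (2) and (7) give
$$Q\le\sum_{j\ge1}\binom{2j+3}3^{-1}\Big(\frac{10}{R^2}\Big)^j\le\frac1{R^2}+\frac6{R^4}.$$
Since $(1+6/R^2)(1+m/R^2)<\frac32\cdot\frac43=2$, we obtain $Q<P$ from (6).

The remaining range needs a finer one-variable estimate.

**Lemma 2.** *Let $c(a)=0.45+0.2a+0.32(a-\frac12)_+$. For $0\le a<1$, $v=1-a$ and $H>0$,*
$$\int_0^H\frac{(v-h)_+}{v^2+h}\,dh\le c(a)\sqrt H.$$
*Moreover, $\int_0^13s^2c(s^2)\,ds<5/8$.*

*Proof.* Put $L(z)=z^{-1}\log(1+z^2)$ and write $\min(H,v)=v^2z^2$ with $z>0$. The first integral equals $vz\,[(1+v)L(z)-vz]$, and $vz\le\sqrt H$. So it suffices to show
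$$(1+v)L(z)-vz\le c(1-v).$$
Both sides are affine in $v$ on $[0,\frac12]$ and on $[\frac12,1]$. We therefore need only check $v=0,\frac12,1$, that is,
$$L(z)\le0.81,\qquad L(z)\le\frac{z+1.1}3,\qquad L(z)\le\frac{z+0.45}2.\tag{8}$$

The function $w\mapsto 2w/(1+w^2)$ is concave on $[0,\sqrt3]$. Hence so is $L(z)=\int_0^1\frac{2zt}{1+z^2t^2}dt$. Its tangents at $1/\sqrt2$ and at $1$, with coefficients rounded up, give
$$L(z)\le0.205+0.523z,\qquad L(z)\le0.387+0.307z\tag{9}$$
on that interval. In particular $L\le0.81$ on $(0,1]$. For $z\ge1$ the function $\log(1+z^2)$ is concave. Its tangent at $2$ gives
$$\log(1+z^2)\le0.8z+\log5-1.6\le0.81z.$$
This proves the first bound in (8). It also extends (9) to all $z>0$, because both lines in (9) exceed $0.81$ for $z\geq\sqrt3$.

The last two lines in (8) cross at $(0.85,\,0.65)$, and both lines in (9) pass below this point. Comparing slopes gives
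$$L(z)\le\frac{z+0.45}2\le\frac{z+1.1}3\quad(z\le0.85),\qquad L(z)\le\frac{z+1.1}3\le\frac{z+0.45}2\quad(z\ge0.85).$$
This proves (8). Finally,
$$\int_0^13s^2c(s^2)\,ds=0.57+0.32\Big(\frac1{10}+\frac{\sqrt2}{20}\Big)=0.602+0.016\sqrt2<\frac58.\qquad∎$$

**The range $3\le R^2\le12$.** For fixed $S$, the variable $N$ is nonincreasing in $|W|$. Apply (5), and then Lemma 2 with $H=3\rho(S)^2/R^2$. For $|S|<R$ we get
$$\mathbb E[N\mid S]\le\frac aH\int_0^H\frac{(v-h)_+}{v^2+h}\,dh\le\frac{c(S^2/R^2)}{\sqrt3\,R}\cdot\frac{S^2}{\rho(S)}.$$

Extend $\rho$ by zero beyond $T$. On $[0,R]$, the function $c(t^2/R^2)$ is increasing and $\rho$ is nonincreasing. Chebyshev's integral inequality with weight $t^2$ gives
$$\int_0^Rc(t^2/R^2)\,t^2\rho(t)\,dt\le\frac58\int_0^Tt^2\rho(t)\,dt.$$
The density of $S$ is proportional to $\rho^2$, so
$$RQ\le\frac5{8\sqrt3}\,\mathbb E\frac{S^2}{\rho(S)}.$$

By (2), $\mathbb E|S|\ge\sqrt{10}/4$. Lemma 1 with $\tau=3/\sqrt{10}$ then gives
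$$\mathbb E\frac{S^2}{\rho(S)}\le\frac{7/4}{\sqrt{21/10}}=\sqrt{\frac{35}{24}}.$$
Therefore
$$(RQ)^2\le\frac{875}{4608}<0.19.$$

On the other hand, $RP\ge2/(R+m/R)$ by (6). The denominator is convex in $R$, so it is largest at an endpoint of the range. Evaluating at $R^2=3$ and $R^2=12$ gives
$$(RP)^2\ge\min\Big\{\frac{5292}{20449},\frac{21168}{110224}\Big\}>0.19.$$
Thus $P>Q$, and Theorem B is proved. ∎

## 3. Normed spaces

Let $\mu$ be a doubling measure, and let $\lambda$ be Lebesgue measure, counting measure or Riemannian volume, as appropriate. Multiply the doubling inequality by $\varphi(x)\ge0$ and integrate against $d\lambda(x)$. Fubini's theorem gives
$$\int\Big(\int_{B(y,2r)}\varphi\,d\lambda\Big)d\mu(y)\le C_\mu\int\Big(\int_{B(y,r)}\varphi\,d\lambda\Big)d\mu(y).\tag{10}$$

### Proof of Theorem A

Use coordinates in which the unit ball $K$ is isotropic. For $0\le\varphi\in C_c^\infty$,
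$$\int_{B(y,r)}\varphi\,d\lambda=\lambda(K)\,r^d\Big(\varphi(y)+\frac{r^2}2\Delta\varphi(y)+O(r^3)\Big).$$
Letting $r\to0$ in (10) gives $C_\mu\ge2^d$. Hence $C_X=2^d$ and $\lambda$ is a minimizer.

If $C_\mu=2^d$, the next term of the expansion gives $\Delta\mu\le0$ in the sense of distributions. Every mollification of $\mu$ is then a nonnegative superharmonic function. For $d\le2$ such functions are constant, so $\mu$ is a multiple of $\lambda$.

Now let $d\ge3$. For $0\le\alpha\le\frac12$ put
$$G_\alpha(K,x)=\mathbb E\,\frac{Y\cdot(Y-x)}{|Y-x|^{2+\alpha}}.$$
By (2), (4) and the Blaschke selection theorem, the isotropic symmetric bodies in $\mathbb R^d$ form a compact set in the Hausdorff metric. The singularities $|y-x|^{-1-\alpha}$ are locally uniformly integrable, so $G_\alpha(K,x)$ is jointly continuous in $(\alpha,K,x)$.

Expand the vector field $z/|z|^{2+\alpha}$ about $z=-x$. Since $Y$ has mean zero and identity covariance, the leading term of $G_\alpha$ is the divergence of this field:
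$$G_\alpha(K,x)=(d-2-\alpha)|x|^{-2-\alpha}+O(|x|^{-3-\alpha})\qquad(|x|\to\infty),$$
uniformly in $K$ and $\alpha$. Hence $G_\alpha(K,x)>0$ for $|x|\ge R_d$, with $R_d$ depending only on $d$. For $|x|\le R_d$, Theorem B and compactness give the same conclusion for all $\alpha\le\alpha_d$, where $\alpha_d\in(0,\frac12]$ depends only on $d$.

Let $d\mu=|y|^{-\alpha}dy$ with $0<\alpha\le\alpha_d$, and put
$$F(r)=\frac{\mu(B_X(x,r))}{\lambda(K)r^d}=\mathbb E|rY-x|^{-\alpha}.$$
Almost surely the ray $\{rY:r>0\}$ misses $x$. The fundamental theorem of calculus and Fubini's theorem give, for $0<r_1<r_2$,
$$F(r_2)-F(r_1)=-\alpha\int_{r_1}^{r_2}r^{-1-\alpha}G_\alpha(K,x/r)\,dr<0.$$
This proves (1). The inequality is preserved by translations and positive superpositions, hence by convolution. The translates of $|y|^{-\alpha}$ are linearly independent because their poles are distinct. ∎

Convolving with a smooth bump gives minimizers with smooth, bounded, nonconstant densities. The next example shows that it matters that the balls are dilates of one another.

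**Proposition 4.** *For every $d$ there is a translation-invariant metric on $\mathbb R^d$, inducing the usual topology and with boxes as balls, whose unique minimizer is Lebesgue measure.*

*Proof.* Choose $1$-Lipschitz functions $p_1,\dots,p_d:\mathbb R\to\mathbb R$ with sum zero and the following property. For each $i$ there is a sequence of radii $r\to0$ along which every $p_j$ is constant on $[\log r,\log2r]$, and $p_i(\log r)-p_j(\log r)\to\infty$ for $j\ne i$. Slow linear interpolation between prescribed values achieves this.

Put $\ell_i(r)=r^2e^{p_i(\log r)}$ and $\ell_i(0)=0$. Since $\ell_i(r)/r$ is nondecreasing, $\ell_i^{-1}$ is subadditive. Hence $\max_i\ell_i^{-1}(|x_i-y_i|)$ is a metric. Its balls are boxes of volume $2^dr^{2d}$. By (10), its least doubling constant is $4^d$, attained by Lebesgue measure.

Along the $i$-th sequence of radii, the averages of $\varphi\in C_c^\infty$ over $B(y,2r)$ and over $B(y,r)$ differ by $\ell_i(r)^2\big(\frac52\partial_i^2\varphi(y)+o(1)\big)$. So (10) gives $\partial_i^2\mu\le0$ for every minimizer $\mu$ and every $i$. Each mollification of $\mu$ is nonnegative and concave on every line parallel to an axis. It is therefore constant. ∎

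## 4. Lattices: proof of Theorem C

Write $V(n)$ for the cardinality of an open ball of radius $n$, and $A_nu(x)$ for the average of $u$ over $B(x,n)$. Only integer radii matter, since rounding $r$ up preserves $B(x,r)$ and can only enlarge $B(x,2r)$.

As shown in [BCCT], on these graphs
$$C_X=\sup_n\frac{V(2n)}{V(n)}.$$
One can also see this from (10), by taking $\varphi=e^{-\delta\operatorname{dist}(o,\cdot)}$ and letting $\delta\to0$. The integrals are finite because doubling measures grow polynomially.

Call $n$ *critical* if it attains the supremum. Suppose that every other radius has $V(2n)/V(n)\le C_X/(1+\varepsilon)$. Then a positive function $u$ is the density of a minimizer as soon as
$$\sup u\le(1+\varepsilon)\inf u,\qquad A_{2n}u\le A_nu\quad\text{for every critical }n.\tag{11}$$

### The lattice $\mathbb Z^d$, $d\geq3$

Counting points by their number of nonzero coordinates gives
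$$V(n)=V_d(n)=\sum_{j=0}^d2^j\binom dj\binom{n-1}j=\frac{2^d}{d!}\Big(n^d-\frac d2n^{d-1}+O(n^{d-2})\Big).$$
Thus $V(2n)/V(n)=2^d\big(1+\frac d{4n}+O(n^{-2})\big)$ tends to $2^d$ from above. It follows that there are finitely many critical radii, and that some $\varepsilon>0$ as above exists.

Let $\sigma_n^2$ be the average of $z_1^2$ over $B(0,n)$. We claim that $\sigma_n^2<\sigma_{2n}^2$. The sequence $V_{d-1}(n)$ has generating function $t(1+t)^{d-1}(1-t)^{-d}$. It is log-concave, being a convolution of log-concave sequences without internal zeros. So, setting $V_{d-1}(j)=0$ for $j\le0$, the ratio
$$\frac{V_{d-1}(n-i)}{V_{d-1}(2n-i)},\qquad 0\le i<2n,$$
is nonincreasing and nonconstant in $i$. Up to a constant factor, it is the likelihood ratio of the laws of $|z_1|$ on the two balls. The claim follows from Chebyshev's inequality.

Let $g(z)=(1+|z|^2)^{-1/4}$. For $d\ge3$,
$$\Delta g=-\tfrac12(1+|z|^2)^{-9/4}\big(d+(d-\tfrac52)|z|^2\big)\le-\tfrac14(1+|z|^2)^{-5/4}.$$
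The third derivatives of $g$ are $O((1+|z|^2)^{-7/4})$. Put $g_L(x)=g(x/L)$. Balls centered at $0$ are invariant under signed permutations of the coordinates. So for fixed $n$ and $L\geq2n$, uniformly in $x$,
$$(A_{2n}-A_n)g_L(x)=\frac{\sigma_{2n}^2-\sigma_n^2}{2L^2}\,(\Delta g)(x/L)+O\big(L^{-3}(1+|x/L|^2)^{-7/4}\big).$$
For large $L$ this is negative for all $x$ and all of the finitely many critical $n$.

Hence $1+\varepsilon g_L$ and all its translates satisfy (11). They span an infinite-dimensional space. Indeed, $g_L$ vanishes at infinity, so any finite family of sufficiently separated translates of $g_L$ is linearly independent.

### The hexagonal lattice

Here $V(n)=(3n^2-3n+2)/2$; see [BCCT]. Thus
$$\frac{V(2n)}{V(n)}=4+\frac{6(n-1)}{3n^2-3n+2}.$$
This equals $19/4$ for $n=2$ and is at most $14/3$ otherwise.

Realize the lattice as $\mathbb Z^2$ with all horizontal edges, and with an edge from $(i,j)$ to $(i,j+1)$ when $i+j$ is even. Relative to the center, and up to a reflection of the second coordinate:

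* $B(x,2)$ consists of $(0,0)$, $(\pm1,0)$ and $(0,1)$;
* $B(x,4)$ consists of $(i,0)$ for $|i|\le3$, $(i,\pm1)$ for $|i|\le2$, and $(\pm1,2)$.

So $\psi(i,j)=(-1)^j\cos(\xi i)$ satisfies
$$A_2\psi=\frac{\cos\xi}2\,\psi,\qquad A_4\psi=\frac{2\cos3\xi-2\cos2\xi-1}{19}\,\psi.$$
The first multiplier is larger at $\xi=0$, and the second is larger at $\xi=\pi$. They therefore agree at some $\xi\in(0,\pi)$. For this $\xi$, the nonconstant function $u=1+\psi/200$ satisfies (11) with $1+\varepsilon=57/56$. ∎

## 5. Nonnegative Ricci curvature: proof of Theorem D

We use the following standard consequences of $\mathrm{Ric}\ge0$; see [P].

* Let $J_x(v)$ be the Jacobian of $\exp_x$ inside the tangent cut locus, and zero elsewhere. Then $J_x$ is nonincreasing along rays from $0$. In particular $C_{\mathrm{vol}}\le2^n$.
* A ball whose volume equals that of the Euclidean ball of the same radius is flat.
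* If $\varrho=\operatorname{dist}(x,\cdot)$, then $\Delta\varrho^2\le2n$ weakly.
* By the Cheeger–Gromoll splitting theorem, $M=\mathbb R^l\times M'$ where $M'$ contains no line.

Write $\mathrm{Sc}$ for the scalar curvature. Integrals are taken against volume unless stated otherwise.

### Step 1: a necessary condition

In normal coordinates, $J_y(v)=1-\frac16\mathrm{Ric}(v,v)+O(|v|^3)$. Hence, for smooth $\varphi$ and locally uniformly in $y$,
$$\int_{B(y,r)}\varphi=\omega_nr^n\Big(\varphi(y)+\frac{r^2}{2(n+2)}\big(\Delta\varphi-\tfrac13\mathrm{Sc}\,\varphi\big)(y)+O(r^3)\Big),\tag{12}$$
where $\omega_n$ is the volume of the Euclidean unit ball. By (10), $C_M=2^n$, and every minimizer satisfies $\Delta\mu\le\frac13\mathrm{Sc}\,\mu$ in the sense of distributions.

If $M$ is Ricci-flat, every minimizer therefore has a positive superharmonic density. If $M$ is also parabolic, that density is constant.

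### Step 2: superharmonic densities are minimizers

This is a standard monotonicity argument. Let $u>0$ be superharmonic. By truncation and monotone convergence, we may assume that $u$ is bounded. It is then a weak supersolution in $W^{1,2}_{\rm loc}$.

Let $\chi\ge0$ be smooth and compactly supported on $[0,\infty)$, and put $I(r)=\int u\,\chi(\varrho/r)$. Testing $\Delta u\le0$ against $\int_\varrho^\infty t\chi(t/r)\,dt$ gives
$$\int\chi(\varrho/r)\,\varrho\,\nabla\varrho\cdot\nabla u\le0.$$
Testing $\Delta\varrho^2\le2n$ against $u\chi(\varrho/r)$ then gives
$$rI'(r)=-\int u\,\frac\varrho r\,\chi'(\varrho/r)\le nI(r).$$
Let $\chi$ increase to $\mathbf 1_{[0,1)}$. It follows that $r^{-n}\int_{B(x,r)}u$ is nonincreasing, so $u\,d\mathrm{vol}$ is a minimizer.

This completes the Ricci-flat case. It also shows that uniqueness fails whenever $M$ is not parabolic.

### Step 3: nonzero Ricci curvature destroys uniqueness

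Suppose $\mathrm{Ric}\not\equiv0$. For a measure $\nu$ on $M'$,
$$(\lambda\times\nu)\big(B((z_0,x),r)\big)=r^l\int_{|z|<1}\nu\big(B(x,r\sqrt{1-|z|^2})\big)\,dz.$$
So a minimizer on $M'$ gives a minimizer on $\mathbb R^l\times M'$. We may therefore assume that $M$ contains no line.

Choose a nonempty relatively compact open set $U$ with $\mathrm{Sc}>0$ on $\overline U$. Choose a nonconstant $\varphi\in C_c^\infty(U)$ with $0\le\varphi\le1$, and let $Z$ be its support. Put
$$D(x,r)=2^n\operatorname{vol}B(x,r)-\operatorname{vol}B(x,2r)=2^n\int_{|v|<r}\big(J_x(v)-J_x(2v)\big)\,dv,$$
$$E(x,r)=2^n\int_{B(x,r)}\varphi-\int_{B(x,2r)}\varphi.$$
The function $D$ is continuous, nonnegative and nondecreasing in $r$.

It suffices to find $\varepsilon\in(0,1)$ with $\varepsilon E\le D$, because then $(1-\varepsilon\varphi)\,d\mathrm{vol}$ is a minimizer. If $B(x,r)$ misses $Z$, then $E\le0$. So assume that $B(x,r)$ meets $Z$.

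*Small radii.* By (12), there are $r_0,c,C>0$ such that $D\ge cr^{n+2}$ and $E\le Cr^{n+2}$ whenever $r\le r_0$.

*Distant centers.* There is $\Lambda$ such that no minimizing segment of length at least $2\Lambda$ has its midpoint in $\overline U$. Otherwise a limit of such segments would be a line. If $\operatorname{dist}(x,U)\ge\Lambda$, then $J_x(2v)=0$ whenever $\exp_xv\in U$. Hence
$$D(x,r)\ge2^n\operatorname{vol}(B(x,r)\cap U)\ge E(x,r).$$

*The remaining balls.* Here $x$ lies in a compact set and $r\ge r(x):=\max\{r_0,\operatorname{dist}(x,Z)\}$. We claim that $D(x,r(x))>0$.

Otherwise $J_x(v)=J_x(2v)$ for almost every $|v|<r(x)$. Iterating toward the origin gives $J_x=1$ almost everywhere on $|v|<2r(x)$. Then $B(x,2r(x))$ has Euclidean volume and is flat. This is impossible, because it meets $Z$, where $\mathrm{Sc}>0$.

By compactness and monotonicity, $D$ is bounded below by a positive constant on these balls, while $E\le2^n\int\varphi$.

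A sufficiently small $\varepsilon$ works in all three cases. ∎
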